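\documentclass{amsart}
\usepackage{amssymb,hyperref}

\title[Casson towers, Borromean rings, and filtrations]{Casson towers, Borromean rings,\\ and filtrations of the knot concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAlinks}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CT}{\mathfrak{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CP}{\mathbb{CP}^2}

\begin{document}

\begin{abstract}
A theorem of Ray places the knots that bound Casson towers in $B^4$ within the grope, $n$--solvable, positive and negative filtrations of the smooth knot concordance group. We give a short proof of the whole theorem, including the inclusions that Ray takes from Cochran--Orr--Teichner. Every surface we need comes from one operation: take a disk in $S^3$ punctured by the dotted circles of a Kirby diagram, and fill the punctures with parallel copies of what the next stage provides. Applied to the Whitehead link, this produces gropes by induction. Applied to the Borromean rings with one component framed $+1$, $-1$ or $0$, it proves $n$--positivity, $n$--negativity or $n$--solvability respectively. The same proof works for links.
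\end{abstract}

\maketitle

\section{Introduction}

We work with smooth knots in $S^3=\partial B^4$. Those that bound smoothly embedded disks in $B^4$ are \textit{slice}, and they represent the identity of the \textit{knot concordance group} $\mathcal{C}$. Much of what is known about $\mathcal{C}$ is organized by the \textit{$n$--solvable filtration} $\{\cF_n\}$ of Cochran--Orr--Teichner \cite{COT03}. They also gave a geometric test for membership: the set $\cG_{n+2}$ of knots bounding gropes of height $n+2$ is contained in $\cF_n$ \cite[Theorem 8.11]{COT03}.

The $n$--solvable filtration cannot tell topologically slice knots apart, and for that purpose Cochran--Harvey--Horn \cite{CHH13} introduced the \textit{positive} and \textit{negative} filtrations $\{\cP_n\}$ and $\{\cN_n\}$. Ray \cite{Ray15} found that Casson towers give a geometric test for all of these filtrations. Write $\CT_n$ for the set of knots bounding Casson towers of height $n$. Write $\CT_{2,n}$ for those bounding towers of height two whose standard curves lie in the $n^{\text{th}}$ derived subgroup of the fundamental group of the exterior. A superscript $\pm$ prescribes the sign of all kinks in the first stage. (Section \ref{defns} has the full definitions.) The purpose of this paper is to give a simpler proof of Ray's main theorem.

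\begin{thmA}[Theorem A of \cite{Ray15}]
The following hold for every $n\geq 0$.
\begin{itemize}
\item[(i)] $\CT_{n+2}\subseteq\cG_{n+2}\subseteq\cF_n$,
\item[(ii)] $\CT_{2,n}\subseteq\cG_{2,n}\subseteq\cF_n$,
\item[(iii)] $\CT_{n+2}^+\subseteq\CT_{2,n}^+\subseteq\cP_n$,
\item[(iv)] $\CT_{n+2}^-\subseteq\CT_{2,n}^-\subseteq\cN_n$.
\end{itemize}
\end{thmA}

The original proof rests on three separate constructions. First, a grope is built stage by stage in a Kirby diagram of the entire tower. The stages consist of nested tubes whose number doubles each time, and the resulting intersections have to be located and removed \cite[Proposition 3.1]{Ray15}. Second, the first-stage kinks are blown up, and each exceptional sphere is modified by four successive tubings and surgeries, followed in pictures \cite[Proposition 3.6]{Ray15}. Both constructions are carried out for a single kink per stage and then adapted to general towers. Third, the inclusion $\cG_{2,n}\subseteq\cF_n$ is obtained by inspecting the proof in \cite{COT03}. We know of no other proof of Theorem A. Cha--Powell \cite{CP16} strengthened part (i) by showing that a tower of height three contains gropes of every height, but their argument starts from Ray's grope. Eli's recent work on more general towers \cite[Section 6]{Eli26} also follows her construction.

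We replace the three constructions by one operation, performed in a diagram of the first stage alone. A disk in $S^3$ that is punctured by dotted circles meets their exterior in a planar surface whose new boundary circles are $0$--framed meridians. These are the curves along which the next stage is attached, so we can \textit{fill} the punctures with parallel copies of any surface or grope that the next stage contains. Two observations then prove the theorem.
\begin{enumerate}
\item One component of the Whitehead link bounds a capped torus whose caps are punctured once each by the other. Filling the punctures with whole gropes of height $n-1$ gives a grope of height $n$. No intersections arise.
\item A blown-up kinky handle and a surgered bottom stage of a grope have the same diagram, a sum of Borromean rings, and differ only in framings. Since any two Borromean rings form an unlink, the knot bounds a disk missing the dotted circles, and the framed circles bound disks missing the knot. The first is a slice disk. The others, once filled and closed up over the $2$--handles, are the required surfaces in its complement. No tubing is needed.
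\end{enumerate}
Any number of kinks is treated at once. Apart from definitions, the only things we quote are textbook facts about Kirby diagrams, which are stated in Section \ref{defns}.

Several ingredients are due to others. The capped torus is the one in the first two steps of \cite[Proposition 3.1]{Ray15}, and the gropes and surfaces we end up with inside a tower are essentially Ray's; what is shorter is the route to them. Blowing up kinks goes back to Cochran--Lickorish \cite[Lemma 3.4]{CL86} and is also Ray's starting point for (iii) and (iv). Surgering the ambient manifold along curves on the bottom stage of a grope is the idea of \cite[Theorem 8.11]{COT03}. Filling punctured caps with parallel gropes is the composition of satellite capped gropes of Cha \cite[Proposition 4.3]{Cha14} and Cha--Kim \cite[Definition 4.2]{CK19}, which has precursors in \cite{CT07,Horn10}. Our contribution is to run the grope construction as an induction using this operation, and to obtain all three of $\cP_n$, $\cN_n$ and $\cF_n$ from observation (2).

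\subsection{Organization of the paper}
Section \ref{defns} collects definitions and standard diagrams. Theorem A is proved in Section \ref{proofs} and extended to links in Section \ref{links}. Ray's characterization of $\CT_1^\pm$ \cite[Theorem B]{Ray15} is independent of Theorem A and is not discussed.

\section{Notation and definitions}\label{defns}

Manifolds are smooth and oriented, and corners are smoothed without comment. The derived series of a group is $\pi^{(0)}=\pi$, $\pi^{(n+1)}=[\pi^{(n)},\pi^{(n)}]$. Its terms are normal, so we can ignore base points, and every homomorphism carries the $n^{\text{th}}$ term into the $n^{\text{th}}$ term. For $F\subseteq Y$, the notation $\pi_1(F)\subseteq\pi_1(Y)^{(n)}$ refers to the image under inclusion. The \textit{exterior} of a codimension zero submanifold is the closure of its complement.

\subsection{Casson towers}
A \textit{kinky handle} is a regular neighborhood of a properly immersed disk with transverse double points, called \textit{kinks}. We use its usual Kirby diagram \cite[Chapter 6]{GS99}. For each kink take a Whitehead link $a\cup d$ whose clasp has the sign of the kink, and form the connected sum of these links along the components $a$. This gives a link $A\cup D_1\cup\dots\cup D_k$. The $D_i$ are dotted circles, the $0$--framed curve $A$ is the \textit{attaching curve}, and the $0$--framed meridians of the $D_i$ are the \textit{standard curves}. The standard curves normally generate the fundamental group of the kinky handle.

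A \textit{Casson tower} \cite{Cas86} of height one is a kinky handle. One of height $n\geq2$ consists of a kinky handle, its \textit{first stage}, with a tower of height $n-1$ glued on along each standard curve, matching that framed curve with the framed attaching curve. The attaching curve of the result is that of its first stage, and its standard curves are those of the towers of height $n-1$.

A knot $K$ \textit{bounds} a tower $T$ if $T$ is embedded in $B^4$ and meets $S^3$ in a tubular neighborhood of its attaching curve, which is the $0$--framed knot $K$. A tower is a regular neighborhood of a $2$--complex, its \textit{core}, so the complement of the core deformation retracts to the exterior of $T$. Ray phrases the next definition using the former; we use the latter.

\begin{definition}
A knot is in $\CT_n$ if it bounds a tower of height $n$. It is in $\CT_{2,n}$ if it bounds a tower of height two, with exterior $Z$, whose standard curves lie in $\pi_1(Z)^{(n)}$. Requiring all first-stage kinks to have sign $\pm$ defines $\CT_n^\pm$ and $\CT_{2,n}^\pm$.
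\end{definition}

\subsection{Gropes}\label{gropes}
A \textit{grope} of height one is a compact connected surface with one boundary circle. We equip it with \textit{basis curves}, that is, a standard symplectic basis of simple closed curves; these normally generate its fundamental group. A grope of height $n\geq 2$ is such a surface, the \textit{bottom stage}, with a grope of height $n-1$ attached along each basis curve. Disks attached along basis curves are called \textit{caps}.

Call a compact $2$--complex $P$ in a $4$--manifold $X$ \textit{untwisted} if it lies in an orientable $3$--dimensional submanifold $N$, possibly noncompact, which is transverse to $\partial X$. A bicollar of $N$ then contains arbitrarily many disjoint \textit{parallel copies} $P\times\{t\}$, all untwisted and as close to $P$ as we like. They determine a framing of each circle of $P\cap\partial X$. When we say that a framed curve bounds an untwisted complex, we mean that the two framings agree.

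For a grope this is the usual untwisted framing, in which a neighborhood is the standard $3$--dimensional thickening times an interval \cite[Chapter 2]{FQ90}. For a surface it says that the boundary framing extends to a nowhere zero normal vector field. Joining two untwisted complexes along one boundary circle, with matching framings, gives an untwisted complex, because the two $3$--manifolds can be joined along an annulus about that circle.

\subsection{Filtrations of the knot concordance group}

\begin{definition}[\cite{COT03,Ray15}]
A knot is in $\cG_n$ if it bounds an untwisted grope of height $n$ in $B^4$. It is in $\cG_{2,n}$ if it bounds an untwisted grope $G$ of height two for which the basis curves of the second-stage surfaces have pushoffs in $\pi_1(B^4-G)^{(n)}$.
\end{definition}

\begin{definition}[\cite{CHH13,COT03}, in the form used in \cite{Ray15}]\label{filtrations}
Let $V$ be a compact $4$--manifold with $\partial V=S^3$, and let $K$ bound a properly embedded disk $\Delta\subseteq V$ with $[\Delta]=0$ in $H_2(V,\partial V)$. Suppose that $H_2(V)$ has a basis of closed connected embedded surfaces $S\subseteq V-\Delta$, each satisfying $\pi_1(S)\subseteq\pi_1(V-\Delta)^{(n)}$.
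\begin{itemize}
\item[(a)] $K$ is in $\cP_n$ (resp.\ $\cN_n$) if this can be arranged with $\pi_1(V)=0$, the surfaces disjoint, and the intersection form positive (resp.\ negative) definite.
\item[(b)] $K$ is in $\cF_n$ if this can be arranged with $H_1(V)=0$ and with surfaces $S_1,S_1',\dots,S_k,S_k'$ that have trivial normal bundles and are disjoint, except that $S_i$ meets $S_i'$ transversely in one positive point.
\end{itemize}
\end{definition}

\begin{remark}\label{automatic}
Our manifolds $V$ will be simply connected, so $H_2(V)$ is free, say of rank $r$. Any $r$ classes whose intersection matrix has determinant $\pm1$ then form a basis. Moreover, a disk that misses surfaces representing a basis is trivial in $H_2(V,\partial V)\cong\operatorname{Hom}(H_2(V),\mathbb{Z})$.
\end{remark}

\subsection{The Borromean diagram}\label{borromean}
Take $k$ copies of the Borromean rings $a\cup d\cup e$ and form their connected sum along the components $a$. Call the result $A\cup D\cup E$, where $D=D_1\cup\dots\cup D_k$ and $E=E_1\cup\dots\cup E_k$. For $\varepsilon\in\{+1,-1,0\}$, let $W(\varepsilon)$ be the $4$--manifold obtained by dotting each $D_i$ and attaching an $\varepsilon$--framed $2$--handle along each $E_i$. We need two standard facts.

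\begin{itemize}
\item[(K1)] \textit{$W(\pm1)$ is the connected sum of a kinky handle having $k$ kinks, all of sign $\pm$, with $k$ copies of $\pm\CP$. The attaching curve is $A$ and the standard curves are the $0$--framed meridians of $D$.}

Indeed, $e$ bounds a disk that misses $d$ and meets two oppositely oriented strands of $a$. Blowing down $e$ with framing $\pm1$ twists these strands into a clasp of sign $\pm$ and turns $a\cup d$ into a Whitehead link. Nothing changes near $d$. See \cite[Chapters 5 and 6]{GS99}.

\item[(K2)] \textit{Dotting both $D$ and $E$ gives a neighborhood $\Sigma\times D^2$ of the genus $k$ bottom stage $\Sigma$ of an untwisted grope. Here $A=\partial\Sigma$, and the second-stage surfaces leave this neighborhood, with their framings, along the $0$--framed meridians of $D\cup E$.}

This is the Bing double picture of a surface stage; see \cite[Chapter 6]{GS99} and \cite[Chapter 13]{DET21}. Changing a dot to a zero is surgery on an interior circle \cite[Section 5.4]{GS99}, so $W(0)$ results from $\Sigma\times D^2$ by $k$ such surgeries.
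\end{itemize}

\section{Casson towers and the filtrations}\label{proofs}

We first describe the operation used throughout. Consider a Kirby diagram with dotted circles $D=D_1\cup\dots\cup D_k$, and let $M\subseteq S^3$ be the exterior of a thin tubular neighborhood of $D$. Then $M$ lies in the boundary of the $1$--handlebody determined by $D$. Fix a collar $M\times[0,4]$ in that $1$--handlebody, with $M=M\times\{0\}$.

\smallskip\noindent\textbf{Pushing.} Let $P\subseteq S^3$ be a compact surface, possibly with caps, that is transverse to $D$. Put $P^\circ=P\cap M$. Its free boundary $\partial P^\circ$ consists of $\partial P$ and one meridian of $D$ for each point of $P\cap D$. For $0<t<4$ let
\[
P[t]=(\partial P^\circ\times[0,t])\cup(P^\circ\times\{t\}).
\]
Pushing a thickening of $P^\circ$ in the same way shows that $P[t]$ is untwisted, and that it frames $\partial P^\circ$ as $P$ does in $S^3$. If $s<t$ and $\partial P^\circ\cap\partial Q^\circ=\emptyset$, then directly from the definition
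\begin{equation}\label{meet}
P[s]\cap Q[t]=(P^\circ\cap\partial Q^\circ)\times\{s\}.
\end{equation}

\smallskip\noindent\textbf{Filling.} The circles of $\partial P^\circ$ that surround $D_i$ are $0$--framed parallel copies of its $0$--framed meridian. Suppose that the $0$--framed meridians of the $D_i$ bound disjoint untwisted complexes in some $4$--manifold glued to the outside of ours. Then we can attach a separate parallel copy of the appropriate complex to each of these circles of $P[t]$. We call this \textit{filling} $P[t]$. By Section \ref{gropes}, the result is embedded and untwisted.

\begin{proposition}\label{towersgropes}
The attaching curve of a Casson tower $T$ of height $n\geq1$ bounds an untwisted grope $G$ of height $n$ in $T$. Moreover, the basis curves of the top stage of $G$ are joined by annuli to parallel copies of standard curves of $T$, so that $G$ and the annuli together form an embedded untwisted complex.
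\end{proposition}

\begin{proof}
The Whitehead link $a\cup d$ is symmetric, so we may draw $a$ as a round circle, and $d$ as the boundary of a strip that passes once through $a$ and whose two ends meet in a clasp. The flat disk bounded by $a$ cuts the strip into two embedded halves. Let $w$ be one of them. Its interior misses the flat disk and meets $d$ once, at the clasp.

Tube the flat disk along the arc $d\cap\partial w$. This gives a genus one surface that is bounded by $a$ and misses $d$. It has two caps, namely a cross-section of the tube and the part of $w$ outside the tube. The capped surface is embedded in $S^3$, and each cap meets $d$ once.

Now take the boundary sum of these capped surfaces, one for each kink in the first stage of $T$. We obtain a capped surface $P$ bounded by $A$. In $P[1]$ each cap has become an annulus from a basis curve to a parallel copy of a standard curve of the first stage. For $n=1$ this is the required complex.

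For $n\geq2$, induction provides a complex in each of the towers of height $n-1$ attached to the first stage. Fill $P[1]$ with these. Each annulus of $P[1]$ becomes a boundary collar of a grope of height $n-1$, so the result is a grope of height $n$ with annuli on its top stage.
\end{proof}

\begin{corollary}\label{CG}
$\CT_{n+2}\subseteq\cG_{n+2}$ and $\CT_{2,n}\subseteq\cG_{2,n}$ for all $n\geq0$.
\end{corollary}

\begin{proof}
The first inclusion is immediate. For the second, apply Proposition \ref{towersgropes} to a tower of height two whose standard curves lie in $\pi_1(Z)^{(n)}$, where $Z$ is its exterior. Push each second-stage basis curve off $G$ along its annulus. The rest of the annulus is a homotopy in $B^4-G$ from the pushoff to a copy of a standard curve. Since $Z\subseteq B^4-G$, the pushoff lies in $\pi_1(B^4-G)^{(n)}$.
\end{proof}

The next two inclusions follow from the definitions, as in \cite[Theorem 2.9 and Corollary 3.4]{Ray15}.

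\begin{proposition}\label{truncate}
$\cG_{n+2}\subseteq\cG_{2,n}$ and $\CT_{n+2}^\pm\subseteq\CT_{2,n}^\pm$ for all $n\geq0$.
\end{proposition}

\begin{proof}
There is nothing to prove for $n=0$. For $n\geq1$, keep only the first two stages. In a grope, a second-stage basis curve, pushed into the third stage, bounds a grope of height $n$ missing the first two stages. The boundary of a surface is a product of commutators of conjugates of its basis curves, so by induction the boundary of a grope of height $n$ lies in the $n^{\text{th}}$ derived subgroup. In a tower, the standard curves of the second stage bound the immersed disks of the third, so they are null-homotopic in the exterior of the first two stages.
\end{proof}

The remaining inclusions all come from the following statement.

\begin{proposition}\label{main}
Let $V=W(\varepsilon)\cup Y$, where $Y$ is a connected $4$--manifold glued to $W(\varepsilon)$ along the exterior of a tubular neighborhood of $A$ in $\partial W(\varepsilon)$. Suppose that the $0$--framed meridians of $D_1,\dots,D_k$ bound disjoint connected untwisted surfaces $F_1,\dots,F_k$ in $Y$ with $\pi_1(F_i)\subseteq\pi_1(Y)^{(n)}$. Then $A$ bounds a disk $\Delta\subseteq V-Y$, and there are disjoint closed connected surfaces $S_1,\dots,S_k\subseteq V-\Delta$ with
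\[
S_i\cdot S_i=\varepsilon\qquad\text{and}\qquad\pi_1(S_i)\subseteq\pi_1(V-\Delta)^{(n)}.
\]
\end{proposition}

\begin{proof}
Any two of the Borromean rings form an unlink. Thus $a$ bounds a disk missing $d$, and $e$ bounds a disk missing $a$. Form the connected sum using small balls centered on the components $a$. Then $A$ bounds a disk $\delta\subseteq S^3-D$, and the $E_i$ bound disjoint disks $R_i\subseteq S^3-A$, which we take transverse to $D$.

Let $\Delta=\delta[3]$. Fill the surfaces $R_i[2]$ with disjoint parallel copies of the $F_j$, and add the core of the $2$--handle on $E_i$ to obtain a closed surface $S_i$. The $S_i$ are disjoint because the $R_i$ are. They miss $\Delta$ by \eqref{meet}, because $R_i$ misses $\partial\delta^\circ=A$.

Before the core is added, the surface is untwisted and gives $E_i$ the framing of the disk $R_i$, which is the $0$--framing. Hence $S_i\cdot S_i=\varepsilon$. Finally, $S_i$ is a sphere in which some disks have been replaced by copies of the $F_j$. So it is orientable, and $\pi_1(S_i)$ is normally generated by loops in those copies. Such loops lie in $\pi_1(Y)^{(n)}$, and $Y\subseteq V-\Delta$.
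\end{proof}

\begin{proposition}\label{positive}
$\CT_{2,n}^+\subseteq\cP_n$ and $\CT_{2,n}^-\subseteq\cN_n$ for all $n\geq0$.
\end{proposition}

\begin{proof}
Let $K$ bound a tower as in the definition of $\CT_{2,n}^\pm$, with exterior $Z$. Let $Y\supseteq Z$ be the exterior of its first stage, and let $T_1,\dots,T_k\subseteq Y$ be the second-stage kinky handles. The standard curves of $T_i$ normally generate $\pi_1(T_i)$ and lie in $\pi_1(Z)^{(n)}$, so $\pi_1(T_i)\subseteq\pi_1(Y)^{(n)}$. The attaching curve of $T_i$ bounds an untwisted surface $F_i\subseteq T_i$, by the height one case of Proposition \ref{towersgropes}.

By (K1), blowing up the first stage $k$ times turns $B^4$ into
\[
V=W(\pm1)\cup Y\cong B^4\,\#\,k(\pm\CP),
\]
with $A=K$. This manifold is simply connected, and its intersection form is definite of sign $\pm$ and rank $k$. Proposition \ref{main} and Remark \ref{automatic} supply the disk and the basis required by Definition \ref{filtrations}(a).
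\end{proof}

\begin{proposition}\label{solvable}
$\cG_{2,n}\subseteq\cF_n$ for all $n\geq0$.
\end{proposition}

\begin{proof}
Let $K$ bound a grope $G$ as in the definition of $\cG_{2,n}$, with bottom stage $\Sigma$ of genus $k$, and let $Y$ be the exterior of $\Sigma\times D^2$. By (K2), the second stage meets $Y$ in disjoint untwisted surfaces $F_i$ and $F_i'$, bounded by the $0$--framed meridians of $D_i$ and $E_i$ respectively. Their basis curves are homotopic in $B^4-\Sigma\simeq Y$ to pushoffs lying in $\pi_1(B^4-G)^{(n)}$. Hence $\pi_1(F_i)$ and $\pi_1(F_i')$ lie in $\pi_1(Y)^{(n)}$.

The manifold $V=W(0)\cup Y$ is obtained from $B^4$ by surgery on $k$ circles. It is therefore simply connected with Euler characteristic $1+2k$, so $H_2(V)$ has rank $2k$. Take $\Delta$ and $S_1,\dots,S_k$ from the proof of Proposition \ref{main}; the $S_i$ have trivial normal bundles since $\varepsilon=0$.

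Let $m_i\subseteq M-A$ be a small meridional disk of $E_i$ with $\partial m_i=\partial F_i'$, and put
\[
S_i'=m_i[1]\cup F_i'.
\]
These closed surfaces are disjoint, and they have trivial normal bundles because they are untwisted. The disk $m_i$ meets $A\cup D\cup E$ only at its center, where it is transverse to $E_i$. By \eqref{meet}, then, $S_i'$ meets $S_i$ transversely once, and it misses $\Delta$ and the other $S_j$. Orient it so that the intersection is positive. Since $S_i'$ is $F_i'$ together with a disk, $\pi_1(S_i')\subseteq\pi_1(V-\Delta)^{(n)}$. The intersection matrix of the $2k$ surfaces has determinant $\pm1$, so by Remark \ref{automatic} they satisfy Definition \ref{filtrations}(b).
\end{proof}

This proves Theorem A. Parts (i) and (ii) follow from Corollary \ref{CG} and Propositions \ref{truncate} and \ref{solvable}, and parts (iii) and (iv) from Propositions \ref{truncate} and \ref{positive}.

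\begin{remark}
In Proposition \ref{positive} the second stage serves only to supply the surfaces $F_i$. Thus $K\in\cP_n$ as soon as $K$ bounds a kinky handle with only positive kinks whose standard curves bound disjoint connected untwisted surfaces $F_i$ in its exterior $Y$, with $\pi_1(F_i)\subseteq\pi_1(Y)^{(n)}$.
\end{remark}

\section{Generalization to links}\label{links}

Each filtration has a version for $m$--component string links \cite[Section 6]{Ray15}. The components of the closure are required to bound disjoint towers, gropes or disks, and derived subgroups are taken in the fundamental group of the complement of their union.

\begin{thmAlinks}[Theorem A$'$ of \cite{Ray15}]
For every $m\geq1$, the inclusions of Theorem A hold for $m$--component string links.
\end{thmAlinks}

\begin{proof}
Each construction in Section \ref{proofs} takes place in a given tower, or in a small neighborhood of a given grope, possibly after modifying its first stage. So the constructions can be performed on all components at once, with disjoint results. Read $G$ and $\Delta$ as the unions of the gropes and of the disks, $Z$ as the exterior of all the towers, and $Y$ as the exterior of all the first stages. The inclusions $Z\subseteq B^4-G$, $Z\subseteq Y$ and $Y\subseteq V-\Delta$ still hold, so the arguments about fundamental groups are unchanged. In the rank counts, $k$ becomes the total number of first-stage kinks, or the total genus of the bottom stages.
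\end{proof}

\end{document}
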